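\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\sdcl}{sdcl}
\DeclareMathOperator{\icl}{icl}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\hK}{\hat{\boldsymbol{K}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Imaginaries in flat strongly minimal sets]{Symmetric functions and elimination of imaginaries in flat strongly minimal sets}
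\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_\mu$ be a strongly minimal theory obtained by Hrushovski's construction in any countable relational vocabulary. Suppose that $\mu(A/B)\geq\delta(B)$ whenever $\delta(B)\geq N$, where $N\geq2$. We show that an independent set of $n\geq N$ points has trivial symmetric definable closure, over any parameters, unless $n=N=4$. This proves a conjecture of Baldwin and Verbovskiy. The bound and the exception are both necessary. Such a theory does not eliminate imaginaries, even with finitely many imaginary sorts added. In the other direction, we find a function $\mu$ for a single ternary relation such that $T_\mu$ is strongly minimal, has a flat geometry, interprets no infinite group, and eliminates imaginaries. This answers a question of Baizhanov and a question of Baldwin and Verbovskiy.
\end{abstract}

\maketitle

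Baizhanov asked whether a strongly minimal theory in a finite vocabulary that eliminates imaginaries must define a field; see the introduction to \cite{BV}. The natural test cases are Hrushovski's flat strongly minimal sets \cite{Hr}, which interpret no infinite group. Verbovskiy built one that eliminates imaginaries, but in an infinite vocabulary (see \cite[\S6]{BV}). Baldwin and Verbovskiy \cite[Theorem 0.2]{BV} proved that Hrushovski's original examples, with one ternary relation, do not eliminate imaginaries. They conjectured an extension to all relational vocabularies under a weaker condition on $\mu$ \cite[Conjecture 6.1]{BV}. They also asked whether elimination fails in every strongly minimal set that has a finite vocabulary and a strictly flat (flat and not disintegrated) geometry \cite[Question 6.2]{BV}.

We prove the conjecture and find its exact range. We then give one example that answers both questions negatively.

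\begin{notation}\label{not:main}\mbox{}
\begin{enumerate}
\item $T_\mu$ is a strongly minimal theory given by Hrushovski's construction in a countable relational vocabulary (Definition~\ref{def:mu}), and $M$ is its monster model. Parameter sets are small.
\item $\mu$ is \emph{$N$-adequate} if $\mu(A/B)\geq\delta(B)$ for each good pair with $\delta(B)\geq N$. Hrushovski's own condition is $0$-adequacy.
\item $\mu$ \emph{triples} if $\mu(A/B)\geq3$ whenever $\delta(B)\geq2$ and $|A|>1$.
\item $\aut(M/J,\{I\})$ is the group of automorphisms fixing $J$ pointwise and $I$ setwise. Its fixed points form $\sdcl(I/J)$, and $\sdcl(I)=\sdcl(I/\emptyset)$. The set $\sdcl^*(I)$ consists of the points of $\sdcl(I)$ that lie in no $\sdcl(I_0)$ with $I_0\subsetneq I$.
\end{enumerate}
\end{notation}

The conjecture says that $\sdcl^*(I)=\emptyset$ if $\mu$ is $N$-adequate and $I$ is independent of size at least $\max\{N,5\}$. There is no loss in assuming $N\geq 2$.

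\begin{theorem}[Main Results I]\label{thm:A}
Let $\mu$ be $N$-adequate, where $N\geq2$. Let $J$ be any parameter set and $I$ a set of $n\geq N$ points independent over $J$.
\begin{enumerate}
\item Unless $n=N=4$, we have $\sdcl(I/J)=\dcl(J)$, and so $\sdcl^*(I)=\emptyset$. If $n\neq4$, then every $\aut(M/J,\{I\})$-invariant subset of $\acl(JI)$ has dimension $0$ or $n$ over $J$.
\item $T_\mu$ does not eliminate imaginaries, even after naming parameters and adding finitely many imaginary sorts.
\item Let $N=2$, let $\Gamma\leq\Sym(I)$, and let $I^\Gamma$ be the set of fixed points of $\Gamma$. If $e\in M$ is fixed by every automorphism over $J$ that induces an element of $\Gamma$ on $I$, then $e\in\dcl(JI^\Gamma)$.
\item If $N=2$ and $\mu$ triples, then $\dcl(JI)=\bigcup_{a\in I}\dcl(Ja)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Main Results II]\label{thm:B}
Let the vocabulary consist of one symmetric ternary relation.
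\begin{enumerate}
\item There is a $\mu$ such that $T_\mu$ is strongly minimal, has a strictly flat geometry, interprets no infinite group, and eliminates imaginaries.
\item For each $N\geq2$ there is an $N$-adequate $\mu$ such that $T_\mu$ is strongly minimal and $\sdcl^*(I)\neq\emptyset$ for every independent $I$ with $2\leq|I|<N$. If $N=4$, this holds for $|I|=4$ as well.
\end{enumerate}
\end{theorem}

Thus, for $n,N\geq2$, $N$-adequacy rules out symmetric functions of $n$ independent variables exactly when $n\geq N$ and $(n,N)\neq(4,4)$. The exception comes from the resolvent cubic of a quartic. Theorem~\ref{thm:B}(1) also shows that the failure of elimination predicted in \cite[Conjecture 6.1]{BV} needs the hypothesis on $\mu$.

For one ternary relation and Hrushovski's condition, \cite{BV} proves Theorem~\ref{thm:A}(4), and shows that an invariant set as in (1), with $J=\emptyset$, has dimension $0$ or at least $2$. Part (3) is new even in that setting. It says that a definable function has no generic symmetry that moves a variable on which it depends. The strongly minimal Steiner systems of \cite{BP}, also treated in \cite{BV}, use a different predimension, and we do not consider them.

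The proof of Theorem~\ref{thm:A} takes its outline from \cite{BV}. We use their petals, their notion of safety, their descending sequence of invariant petals, and their device of moving that sequence downward by an automorphism. The main new step is to replace the setwise stabilizer of $I$ by a subgroup with no proper open subgroups of small index. This lets the induction exclude all small dimensions at once, so that $\mu$ is never evaluated on a small base.

In Theorem~\ref{thm:B}, the idea of obtaining symmetric functions by setting $\mu=1$ is Verbovskiy's. Coding infinitely many relations in a finite vocabulary by a Hrushovski construction has been used to study spectra of recursive models \cite{An,AM}. What is new here is a family of symmetric ternary configurations on which $\mu$ can be lowered to $1$ without losing amalgamation or strong minimality.

Section~\ref{sec:context} sets up the construction and counts copies of good pairs. Section~\ref{sec:sdcl} collects facts about imaginaries, and Section~\ref{sec:petals} describes the top petals of a closed set. Theorem~\ref{thm:A} is proved in Section~\ref{sec:adequate}. Theorem~\ref{thm:B} is proved in Section~\ref{sec:example}, which uses only Sections~\ref{sec:context} and~\ref{sec:sdcl}. Section~\ref{sec:further} lists some questions.

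\section{The Context}\label{sec:context}

\subsection{The construction}

Fix a countable relational vocabulary. Any of its symbols may be required to be \emph{symmetric}, that is, to hold only of distinct points and independently of their order. An \emph{edge} is an instance of a relation, counted up to permutation for a symmetric symbol. An edge \emph{meets}, or \emph{lies in}, a set if its set of entries does.

For finite $Y$, let $\delta(Y)$ be $|Y|$ minus the number of edges in $Y$. Let $\hK_0$ be the class of structures in which $\delta(Y)\geq0$ for all finite $Y$. For subsets $Y,D$ of $E\in\hK_0$ with $Y-D$ finite, put
\[
\delta(Y/D)=|Y-D|-\#\{\text{edges in $D\cup Y$ that meet $Y-D$}\}.
\]
The set $D$ is \emph{strong} in $E$, written $D\leq E$, if $\delta(Y/D)\geq0$ for every finite $Y$.

\begin{definition}
A finite nonempty set $A$, disjoint from $D$, is \emph{primitive} over $D$ if $\delta(A/D)=0$ and $\delta(A_0/D)>0$ for $\emptyset\neq A_0\subsetneq A$. Its \emph{base} is the set of points of $D$ on those edges of $D\cup A$ that meet $A$. A \emph{good pair} $(A/B)$ consists of a set $A$ that is primitive over $B$ with base $B$.

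A \emph{copy} of $A$ over $B$ is the image of $A$ under an embedding of $A\cup B$ that fixes $B$ pointwise. The largest number of pairwise disjoint copies in $E$ is $\chi_E(A/B)$.
\end{definition}

Directly from the definition, if $A$ is primitive over $D$, then
\begin{equation}\label{eq:excess}
\text{each $A_0$ with $\emptyset\neq A_0\subsetneq A$ meets more than $|A_0|$ edges of $D\cup A$.}
\end{equation}

We use the following standard properties freely; see \cite{Hr,Zi}. The relation $\leq$ is transitive, and $D\leq E$ implies $D\cap Y\leq Y$ for $Y\subseteq E$. Strong sets are closed under intersections and directed unions, so each $Y$ has a least strong superset $\icl(Y)$. If $D\leq E$ and $Y$ is finite, then $\icl(D\cup Y)-D$ is finite, and
\[
d(Y/D):=\delta(\icl(D\cup Y)/D)=\min\{\delta(Y'/D):Y\subseteq Y',\ Y'\text{ finite}\}.
\]
The set $D\cup Y$ is strong if and only if $d(Y/D)=\delta(Y/D)$. We write $d(Y)$ for $d(Y/\emptyset)$. The free amalgam $E_1\oplus_DE_2$ has no edges except those of $E_1$ and $E_2$. If $D\leq E_2$, then $E_1$ is strong in the amalgam, which therefore belongs to $\hK_0$ when $E_1$ does. Finally, each finite strong extension is a chain of steps, each of which is primitive or adds one point on no new edge.

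\begin{definition}\label{def:mu}
Let $\mu$ assign a natural number to each isomorphism type of good pair. A good pair $(A/B)$ in $E$ is \emph{violated} if $\chi_E(A/B)>\mu(A/B)$. Let $\hK_\mu$ consist of the members of $\hK_0$ with no violated pair, and $\bK_\mu$ of its finite members. A structure $M_0\in\hK_\mu$ is \emph{rich} if, whenever $D\leq M_0$ and $D\leq E\in\bK_\mu$, there is an embedding of $E$ over $D$ onto a strong subset of $M_0$.

We call $\mu$ \emph{admissible} if there is a countable rich structure and its theory is strongly minimal. That theory is $T_\mu$. Whenever we write $T_\mu$ or $M$, admissibility is understood.
\end{definition}

Every point of a good pair lies on an edge, so adding an isolated point preserves $\hK_\mu$.

\begin{fact}\label{fact:basic}
The monster model $M$ of $T_\mu$ is rich. Isomorphisms between small strong subsets extend to automorphisms of $M$. The function $d$ is the $\acl$-dimension, and algebraically closed sets are strong.
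\end{fact}

No adequacy is needed for this. In the countable rich structure, back-and-forth gives homogeneity for finite strong sets. Over a finite strong $D$, the points with $d(a/D)=1$ form one infinite orbit. The other orbits are finite, by Lemma~\ref{lem:position} and the bounds $\mu$. So this strongly minimal structure has infinite dimension and is saturated, and the assertions follow.

\subsection{Counting copies}

The next three lemmas are forms of the arguments in Hrushovski's amalgamation lemma \cite[Lemma 3]{Hr}.

\begin{lemma}\label{lem:position}
Let $D\leq E$.
\begin{enumerate}
\item If $(A/B)$ is a good pair in $E$ with $B\subseteq D$, then either $A\subseteq D$ or $A$ is primitive over $D$ with base $B$.
\item Distinct sets $A_1,\dots,A_\ell\subseteq E$ that are primitive over $D$ are pairwise disjoint. The set $D\cup A_1\cup\dots\cup A_\ell$ is strong, and no edge in it meets two of the $A_i$.
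\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $A-D$ is a nonempty proper subset of $A$, then \eqref{eq:excess} gives $\delta(A/D)<0$, which is impossible. If $A\cap D=\emptyset$, then $\delta(A/D)\geq0$ shows that every edge of $D\cup A$ meeting $A$ lies in $A\cup B$.

(2) Apply (1) to the strong set $D\cup A_i$. Each $A_j$ is disjoint from $A_i$ or contained in it, and containment forces equality. The edges in the sets $D\cup A_i$ already give $\delta(\bigcup_i A_i/D)\leq0$. So equality holds and there are no further edges.
\end{proof}

\begin{lemma}\label{lem:count}
Let $E-P\leq E$, and let $(A/B)$ be a good pair in $E$ with $B\cap P\neq\emptyset$. If $C_1,\dots,C_\nu$ are disjoint copies of $A$ over $B$, none contained in $P$, then $\nu\leq\delta(B/B-P)\leq\delta(B)$.
\end{lemma}

\begin{proof}
For each $i$, more than $|C_i\cap P|$ edges of $B\cup C_i$ meet both $C_i$ and $P$. This is \eqref{eq:excess} if $C_i$ meets $P$. Otherwise it holds because a point of $B\cap P$ lies on an edge meeting $C_i$. These families of edges are pairwise disjoint and contain no edge of $B$. So for $Y=B\cup\bigcup_i C_i$ we have $0\leq\delta(Y/Y-P)\leq\delta(B/B-P)-\nu$.
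\end{proof}

\begin{lemma}\label{lem:obstruction}
Suppose $D\leq E_1\in\hK_\mu$ and $D\cup C\in\bK_\mu$, where $C$ is primitive over $D$ with base $B_C$. If $(A/B)$ is violated in $E=E_1\oplus_D(D\cup C)$, then one of the following holds.
\begin{enumerate}[\rm(a)]
\item $\chi_{E_1}(C/B_C)=\mu(C/B_C)$.
\item $B$ meets both $C$ and $E_1-D$, and $\chi_E(A/B)\leq\delta(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\mu(A/B)+1$ disjoint copies of $A$ over $B$. If $B\subseteq E_1$, one of them is not contained in $E_1$. By Lemma~\ref{lem:position} it is $C$, and $B=B_C$. The others lie in $E_1$, so (a) holds.

Now suppose that $B$ meets $C$. If $B\subseteq D\cup C$, then some copy is not contained in the strong set $D\cup C$, and hence lies in $E_1-D$. An edge joins this copy to $B\cap C$, contrary to freeness. So $B$ meets $E_1-D$. By freeness again, no copy is contained in $C$. Lemma~\ref{lem:count} with $P=C$ gives (b).
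\end{proof}

Small values of $\mu$ might conceivably prevent other pairs from being realized as often as $\mu$ allows. This does not happen over bases of large dimension.

\begin{lemma}\label{lem:many}
Let $\mu$ be admissible and $N$-adequate. Suppose $A\subseteq M$ is primitive over a strong set, with base $B$, and $d(B)\geq N$. Then $\chi_M(A/B)=\mu(A/B)\geq\delta(B)$.
\end{lemma}

\begin{proof}
The inequality holds since $\delta(B)\geq d(B)$. Put $D=\icl(B)$, so that $A$ is primitive over $D$. Let $E_1$ be the union of $D$ and all copies of $A$ over $B$. It is finite and strong by Lemma~\ref{lem:position}. Form $E=E_1\oplus_D(D\cup C)$, where $D\cup C$ is isomorphic to $D\cup A$ over $D$. Then $E\notin\bK_\mu$, since otherwise richness would give a further copy. So some pair $(A'/B')$ is violated in $E$. Case (a) of Lemma~\ref{lem:obstruction} is the desired conclusion.

In case (b) we have $\mu(A'/B')<\delta(B')$, and so $\delta(B')<N$. Let $Y\notin\bK_\mu$ be the union of $B'$ and $\mu(A'/B')+1$ disjoint copies of $A'$. Put
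\[
Y_0=Y\cap D,\qquad Y_1=Y\cap E_1,\qquad Y_2=Y\cap(D\cup C).
\]
Then $Y=Y_1\oplus_{Y_0}Y_2$ and $Y_0\leq Y_i\in\bK_\mu$ for $i=1,2$. Since $Y_1\leq Y$, we have $\delta(Y_1)\leq\delta(Y)\leq\delta(B')<d(B)$. Hence $B\nsubseteq Y_0$. It follows that every nonempty subset of $Y_2-Y_0$ has positive predimension over $Y_0$.

Embed $Y_1$ strongly in $M$. Then embed $Y_2$ strongly over $Y_0$, independently from $Y_1$ over $Y_0$. No point of $Y_2-Y_0$ is algebraic over $Y_0$, so the images meet only in $Y_0$. Moreover,
\[
\delta(Y_2/Y_1)\geq d(Y_2/Y_1)=d(Y_2/Y_0)=\delta(Y_2/Y_0),
\]
so they are freely amalgamated. Thus $Y$ embeds in $M$, a contradiction.
\end{proof}

\section{Imaginaries and symmetric definable closure}\label{sec:sdcl}

In this section $M$ may be the monster model of any strongly minimal theory. A finite set $S$ of tuples is \emph{coded} if there is a finite tuple $\bar c$ such that an automorphism preserves $S$ exactly when it fixes $\bar c$.

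\begin{fact}[\cite{Pi,CF}; see {\cite[Fact 2.3]{BV}}]\label{fact:wei}
A strongly minimal theory with $\acl(\emptyset)$ infinite weakly eliminates imaginaries. In particular, every imaginary is interalgebraic with a real tuple. A theory that weakly eliminates imaginaries and codes all finite sets of tuples eliminates imaginaries.
\end{fact}

\begin{lemma}\label{lem:stat}
Let $I$ be finite, nonempty and independent over $J$.
\begin{enumerate}
\item $\acl(J)\cap\dcl(JI)=\dcl(J)$.
\item $\sdcl^*(I)=\sdcl(I)-\acl(\emptyset)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) There is only one generic type over $\acl(J)$. So the restriction to $\acl(J)$ of an automorphism over $J$ extends to an automorphism fixing $I$ pointwise.

(2) By (1), $\sdcl(I)\cap\acl(\emptyset)=\dcl(\emptyset)=\sdcl(\emptyset)$. Suppose $e\in\sdcl(I)$ is algebraic over a proper subset of $I$. By symmetry it is algebraic over $I-\{a\}$ for every $a\in I$. By independence, $e\in\acl(\emptyset)$.
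\end{proof}

\section{Top petals}\label{sec:petals}

Fix a small strong set $Z_*\leq M$.

\begin{definition}
A set $Z\supseteq Z_*$ is \emph{closed} if $Z-Z_*$ is finite and $\delta(Z/Z_*)=0$. Its \emph{size} is $|Z-Z_*|$. Closed sets are strong. For finite $Y\subseteq\acl(Z_*)$, the least closed set containing $Y$ is $[Y]=\icl(Z_*\cup Y)$. A \emph{top petal} of a closed set $Z$ is a minimal nonempty $P\subseteq Z-Z_*$ such that $Z-P$ is closed.
\end{definition}

\begin{lemma}\label{lem:petals}
Let $Z\neq Z_*$ be closed.
\begin{enumerate}
\item $Z$ has a top petal, and each top petal $P$ is primitive over $Z-P$.
\item Distinct top petals are disjoint, no edge of $Z$ meets two of them, and the complement of their union is closed.
\item If $Z=[Y]$, then every top petal meets $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $Q\subseteq Z-Z_*$, let $e(Q)$ count the edges of $Z$ that meet $Q$. Then $e(Q)-|Q|=\delta(Z-Q/Z_*)\geq0$, with equality exactly when $Z-Q$ is closed. Equality holds for $Q=Z-Z_*$, so top petals exist. Their minimality is equivalent to primitivity.

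Since $e$ is submodular, the sets $Q$ with $e(Q)=|Q|$ are closed under union and intersection. So distinct top petals $P,P'$ are disjoint and satisfy $e(P\cup P')=e(P)+e(P')$. This gives (2), and (3) follows from the minimality of $[Y]$.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $Z\leq M$, let $(A/B)$ be a good pair with $B\subseteq Z$, and put $\nu=\chi_Z(A/B)$. Let $P_1,\dots,P_s$ be disjoint subsets of $Z$, each meeting $B$. Suppose that each $Z-P_i$ is strong and that no edge of $Z$ meets two of the $P_i$. Put $B_+=B-\bigcup_iP_i$ and $\beta_i=\delta(B/B-P_i)$. Then
\[
\delta(B)=\delta(B_+)+\beta_1+\dots+\beta_s.
\]
If $s\geq2$, then $\beta_i\geq\nu$ for all $i$. If $s=1$, then either $\beta_1\geq\nu$ or $P_1$ contains a copy of $A$ over $B$.
\end{lemma}

\begin{proof}
The identity holds because no edge meets two of the $P_i$. Every copy is joined by an edge to each point of $B$. So for $s\geq2$ no $P_i$ contains a copy. Now apply Lemma~\ref{lem:count}.
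\end{proof}

\section{Definable closure when $\mu$ is adequate}\label{sec:adequate}

Throughout this section $O=\acl(J)$. We first treat the pointwise stabilizer of $I$, where the induction is simpler.

\subsection{The pointwise stabilizer}

\begin{proof}[Proof of Theorem~\ref{thm:A}(4)]
Since $J$ is arbitrary, induction on $|I|$ reduces the claim to $I=\{a,b\}$. Put $O_a=\acl(Ja)$, $O_b=\acl(Jb)$ and $Z_*=O_a\cup O_b$. Let $Y_a\subseteq O_a$ and $Y_b\subseteq O_b$ be strong finite extensions of $O$ containing $a$ and $b$ respectively. Then
\[
2=d(Y_a\cup Y_b/O)\leq\delta(Y_a\cup Y_b/O)\leq\delta(Y_a/O)+\delta(Y_b/O)=2.
\]
Hence $Z_*$ is strong, and no edge in it meets both $O_a-O$ and $O_b-O$.

In this proof, invariant means $\aut(M/Z_*)$-invariant. We show by induction on size that every invariant closed set $Z$ has two properties:
\begin{enumerate}[(i)]
\item no top petal of $Z$ is invariant;
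\item every finite invariant $Y\subseteq Z$ with $d(Y/O)\leq1$ is contained in $Z_*$.
\end{enumerate}

For (i), suppose $A$ is an invariant top petal. Its base $B$ is invariant. If $d(B/O)\leq1$, then (ii) for $Z-A$ gives $B\subseteq Z_*$. Then $B$ lies in $O_a$ or in $O_b$, and so does $A$, which is false. So $d(B/O)\geq2$, and Lemma~\ref{lem:many} applies.

All copies of $A$ over $B$ that are not contained in $Z'=[B]$ are conjugate over $Z'$. So $A$ is the only one, and $\chi_{Z'}(A/B)=\mu(A/B)-1$. If $Z'=Z_*$, take $P_1=O_a-O$ and $P_2=O_b-O$. Otherwise take the top petals of $Z'$, of which there are at least two by (i) for $Z'$. Lemma~\ref{lem:sum} gives
\[
\delta(B)\geq2(\mu(A/B)-1)\geq2(\delta(B)-1).
\]
Therefore $\delta(B)=\mu(A/B)=2$, and $|A|=1$ because $\mu$ triples. The copy of $A$ in $Z'$ then lies on an edge containing all of $B$. This edge meets $P_1$ and $P_2$, a contradiction.

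For (ii), suppose $Y\nsubseteq Z_*$, and replace $Y$ by $\icl(O\cup Y)-O$. Then $\delta(Y/O)=1$. Also $Y\cap Z_*=\emptyset$, since otherwise $Y$ would lie in $O_a$ or $O_b$. Apply (ii) to $Z$ with all its top petals removed. This shows that $Y$ is covered by the top petals. So $1=\sum_P\delta(Y\cap P/O)$, where each nonempty $Y\cap P$ contributes at least $1$. Thus $Y$ lies in one top petal, which is then invariant. This contradicts (i).

If $e\in\dcl(Jab)$, then (ii) for $[\{e\}]$ gives $e\in O_a\cup O_b$. Lemma~\ref{lem:stat}(1) finishes the proof.
\end{proof}

\subsection{Groups without subgroups of small index}

\begin{definition}
Let $q\geq2$. A profinite group is \emph{$q$-connected} if it has no proper open subgroup of index less than $q$. For a profinite group $G$, let $G^{(q)}$ be the closed subgroup generated by all $q$-connected closed subgroups.
\end{definition}

Continuous quotients of $q$-connected groups are $q$-connected.

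\begin{lemma}\label{lem:groups}\mbox{}
\begin{enumerate}
\item If $\ell\geq q$ and $q\neq4$, then $\Sym(\ell)$ has a transitive $q$-connected subgroup.
\item $G^{(q)}$ is $q$-connected.
\item Let $L\leq G$ be closed and $\pi$ a continuous homomorphism from $L$ to a finite group. Every $q$-connected subgroup $K$ of $\pi(L)$ is contained in $\pi(L\cap G^{(q)})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $q=2$ take $\Sym(\ell)$, and otherwise take $\Alt(\ell)$. The latter has no subgroup of index $2$. For $\ell\geq q\geq5$ it is simple, of order greater than $(q-1)!$.

(2) An open subgroup of $G^{(q)}$ of index less than $q$ contains every $q$-connected closed subgroup of $G$.

(3) By compactness and Zorn's lemma, there is a minimal closed $L_0\leq L$ with $\pi(L_0)=K$. An open subgroup of $L_0$ of index less than $q$ still maps onto $K$, so it equals $L_0$. Hence $L_0\leq G^{(q)}$.
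\end{proof}

\subsection{No invariant sets of small dimension}

\begin{theorem}\label{thm:gap}
Let $q\geq2$ with $q\neq4$, and let $\mu$ be $q$-adequate. Let $I$ be finite and independent over $J$, and let $\Gamma\leq\Sym(I)$ be $q$-connected with no fixed point. Let $G_\Gamma$ be the group of automorphisms that fix $O$ pointwise and induce an element of $\Gamma$ on $I$. Then every $G_\Gamma$-invariant subset of $\acl(JI)$ has dimension $0$ or at least $q$ over $J$.
\end{theorem}

Let $G$ be the profinite group induced by $G_\Gamma$ on $\acl(JI)$, and put $H=G^{(q)}$. \emph{Until the end of the proof of Theorem~\ref{thm:gap}, invariant means $H$-invariant.} By Lemma~\ref{lem:groups}(2),
\begin{equation}\label{eq:orbit}
\text{a finite set with fewer than $q$ images under $H$ is invariant.}
\end{equation}
Take $Z_*=O\cup I$. By independence this set is strong, and no edge in it meets $I$.

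\begin{definition}
A subset of $\acl(JI)$ is \emph{safe} if each of its finite invariant subsets $Y$ satisfies $Y\subseteq O$ or $d(Y/O)\geq q$.
\end{definition}

By Lemma~\ref{lem:groups}(3), $H$ induces $\Gamma$ on $I$. All its orbits on $I$ therefore have at least $q$ elements, so $Z_*$ is safe. Since $G$ has finite orbits and $H\leq G$, Theorem~\ref{thm:gap} follows once we show that $\acl(JI)$ is safe.

The next lemma says that an invariant petal either has a single earlier copy or rests on another invariant petal.

\begin{lemma}\label{lem:key}
Let $A$ be invariant and primitive, with base $B$, over a safe invariant closed set. Put $Z=[B]$. Then $B$ and $Z$ are invariant, and fewer than $q$ copies of $A$ over $B$ are not contained in $Z$. Moreover, one of the following holds.
\begin{enumerate}[\rm(a)]
\item $O\cup B$ is strong, $Z$ contains exactly one copy of $A$ over $B$, and that copy is primitive over $O\cup B$.
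\item $Z$ has exactly one top petal $A'$. If $B'$ is its base, then $\icl(O\cup B')\cup A'$ contains $B$ and every copy of $A$ over $B$ that lies in $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The base $B$ is determined by $A$ and the given closed set, so $B$ and $Z$ are invariant. The set $Z$ is contained in the given closed set, so it is safe and disjoint from $A$. Since $A\subseteq\acl(B)$ and $A\nsubseteq O$, we have $B\nsubseteq O$. Hence $d(B/O)\geq q$.

Let $\ell$ be the number of copies not contained in $Z$. By Lemma~\ref{lem:position} and Fact~\ref{fact:basic}, the pointwise stabilizer of $Z$ in $G$ induces $\Sym(\ell)$ on them. If $\ell\geq q$, then Lemma~\ref{lem:groups}(1) and (3) show that $H$ moves $A$. So $\ell<q$. Put $\nu=\chi_Z(A/B)$. Lemma~\ref{lem:many} gives
\begin{equation}\label{eq:nu}
\nu+\ell\geq\delta(B)\geq q.
\end{equation}
Thus $\nu\geq1$, so some edge of $Z$ meets $B-O$, and $Z\neq Z_*$. Let $P_1,\dots,P_s$ be the top petals of $Z$, and use the notation of Lemma~\ref{lem:sum}. The group $H$ permutes the $P_i$, so $B_+$ is invariant.

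\smallskip
\emph{Case 1: $s\geq2$.} Every $\beta_i$ is at least $\nu$. By \eqref{eq:nu}, for each $i_0$ we have
\begin{equation}\label{eq:beta}
\delta(B_+)+\sum_{i\neq i_0}\beta_i\leq\delta(B)-\nu\leq\ell<q.
\end{equation}
So $\delta(B_+)<q$ and every $\beta_i<q$. By safety, $B_+\subseteq O$. Each edge of $B$ that meets $P_1$ therefore lies in $O\cup(B\cap P_1)$, and
\[
0<d(B\cap P_1/O)\leq\delta(B\cap P_1/O)\leq\beta_1<q.
\]
By safety again, $B\cap P_1$ is not invariant, and so neither is $P_1$. Then \eqref{eq:orbit} gives $s\geq q$. Now \eqref{eq:beta} gives $(q-1)\nu\leq\ell\leq q-1$. Hence $\nu=1$, and by \eqref{eq:nu},
\[
q\leq d(B/O)\leq\delta(B/O)\leq\delta(B/B\cap O)\leq\delta(B)\leq q.
\]
Equality holds throughout. So $O\cup B$ is strong, and each edge of $O\cup B$ that meets $B-O$ lies in $B$. The latter fact shows that no copy of $A$ over $B$ lies in $O\cup B$. By Lemma~\ref{lem:position}, all copies are primitive over $O\cup B$ and pairwise disjoint. As $\nu=1$, we obtain (a).

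\smallskip
\emph{Case 2: $s=1$.} Let $A'=P_1$ have base $B'$. The set $W=\icl(O\cup B')\cup A'$ is strong, and it contains every edge of $Z$ that meets $A'$. If some copy of $A$ lies in $A'$, then every point of $B$ is on such an edge, so $B\subseteq W$. Otherwise $\beta_1\geq\nu$, and so $\delta(B_+)\leq\delta(B)-\nu<q$. Then $B_+\subseteq O$ by safety, and again $B\subseteq W$.

Any copy of $A$ in $Z$ is joined by an edge to a point of $B\cap A'$, so it meets $W$. By Lemma~\ref{lem:position} it is contained in $W$. This is (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Suppose $\acl(JI)$ is not safe. Choose a finite invariant $Y$ with $0<d(Y/O)<q$ and with $[Y]$ of least size. Every closed set of smaller size is then safe. Replacing $Y$ by $\icl(O\cup Y)-O$, we may assume that $Y\cap O=\emptyset$ and $\delta(Y/O)<q$.

\smallskip
\emph{Step 1: an invariant petal.} Since $Z_*$ is safe, $[Y]$ has top petals $P_1,\dots,P_s$. The complement of their union is invariant, closed and safe, so it is disjoint from $Y$. Hence
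\[
q>\delta(Y/O)=\sum_i\delta(Y\cap P_i/O)\geq s.
\]
By \eqref{eq:orbit}, $A_0=P_1$ is invariant. So is $Y_0=Y\cap A_0$, and $0<d(Y_0/O)<q$. The set $A_0$ is primitive over the safe invariant closed set $[Y]-A_0$.

\smallskip
\emph{Step 2: descent.} Given $A_i$, let $B_i$ be its base, put $Z_i=[B_i]$, and apply Lemma~\ref{lem:key}. In case (b), let $A_{i+1}$ be the unique top petal of $Z_i$. It is invariant, and primitive over the safe invariant closed set $Z_i-A_{i+1}$, so we can continue. The sizes of the $Z_i$ decrease. Hence case (a) holds at some stage $r$, where we stop.

Put $Z=Z_r$, and let $C$ be the copy of $A_r$ over $B_r$ in $Z$. Define invariant sets
\[
W_{r+1}=O\cup B_r,\qquad W_i=W_{i+1}\cup A_i\quad(0\leq i\leq r).
\]
By downward induction on $i\leq r$, the set $W_{i+1}$ is strong and $B_i\subseteq W_{i+1}\subseteq Z_i$. Indeed, for $i<r$ the set $W_{i+1}$ contains $\icl(O\cup B_{i+1})\cup A_{i+1}$, so (b) applies. We obtain two further facts.
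\begin{enumerate}[(i)]
\item For $i<r$, the set $\mathcal C_i$ of copies of $A_i$ over $B_i$ that are not contained in $W_{i+1}$ includes $A_i$ and has fewer than $q$ members.
\item $Z\cup W_i$ is a closed subset of $[Y]$, and it is the free amalgam of $Z$ and $W_i$ over $O\cup B_r$.
\end{enumerate}
Fact (i) follows from (b). Fact (ii) holds because $Z\cup W_{i+1}\subseteq Z_i$, and $A_i$ is primitive over $Z_i$ with base $B_i\subseteq W_{i+1}$.

\smallskip
\emph{Step 3: moving the sequence down.} Both $A_r$ and $C$ are primitive over the strong set $O\cup B_r$, with base $B_r$. So there is an automorphism $\rho$ of $M$ that fixes $O\cup B_r$ pointwise and maps $A_r$ onto $C$. The set $\acl(O\cup B_r)$ is preserved by $\rho$ and by $H$. It contains every $W_i$ and every member of $\mathcal C_i$, and we compose maps on this set.

\begin{claim}\label{claim:transport}
For $0\leq i\leq r$, the set $\rho W_i$ is invariant. For each $h\in H$ there is an $h'\in H$ that agrees with $\rho^{-1}h\rho$ on $W_i$.
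\end{claim}

\begin{proof}
We first show that, for a given $i$, the first assertion implies the second. For $h\in H$, the map $\lambda_h=\rho^{-1}h\rho$ restricts to an automorphism of $W_i$ that agrees with $h$ on $O\cup B_r$. By (ii), its union with $h|_Z$ is an automorphism of the strong set $Z\cup W_i$. This extends to an element of $G$, because $O\cup I\subseteq Z$. So the finite group $\{\lambda_h|_{W_i}:h\in H\}$ is induced by elements of the setwise stabilizer of $W_i$ in $G$. It is a continuous quotient of $H$, hence $q$-connected. By Lemma~\ref{lem:groups}(3), it is induced by elements of $H$.

We prove the first assertion by downward induction. The group $H$ preserves $A_r$, $B_r$ and $Z$, so it preserves the unique copy $C$. Thus $\rho W_r=O\cup B_r\cup C$ is invariant.

Let $i<r$ and $h\in H$. Choose $h'\in H$ agreeing with $\rho^{-1}h\rho$ on $W_{i+1}$. Since $h'$ preserves $A_i$, $B_i$ and $W_{i+1}$, it permutes $\mathcal C_i$. So does $(h')^{-1}\rho^{-1}h\rho$, which fixes $W_{i+1}$ pointwise. Therefore $h$ permutes $\rho\mathcal C_i$. By (i) and \eqref{eq:orbit}, $\rho A_i$ is invariant, and hence so is $\rho W_i$.
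\end{proof}

As $Y_0\subseteq W_0$ is invariant, the claim shows that $\rho Y_0$ is invariant. It has the same dimension over $O$ as $Y_0$. By Lemma~\ref{lem:position}, each $\rho A_i$ is contained in or primitive over $Z\cup\rho W_{i+1}$, so $Z\cup\rho W_0$ is closed. This set contains $\rho Y_0$. Since $\rho A_r=C\subseteq Z$, its size is less than that of $Z\cup W_0\subseteq[Y]$. This contradicts the choice of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(1)--(3)]
(1) Take $q=n$ if $n\neq4$. Take $q=3$ if $n=4$ and $N\leq3$. Then $\mu$ is $q$-adequate, and Lemma~\ref{lem:groups}(1) provides a transitive $q$-connected $\Gamma\leq\Sym(I)$. Theorem~\ref{thm:gap} gives the statement about dimensions. If $e\in\sdcl(I/J)$, then $e\in\dcl(JI)$ and $\{e\}$ has dimension less than $q$. So $e\in\acl(J)$, and $e\in\dcl(J)$ by Lemma~\ref{lem:stat}(1). The case $J=\emptyset$ gives $\sdcl^*(I)=\emptyset$.

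(2) Suppose that every imaginary is interdefinable over $J$ with a tuple from sorts that are quotients of definable subsets of $M^k$, with $k\leq k_0$. We may enlarge $J$ to be infinite and algebraically closed. Choose $I$ independent over $J$ with $|I|>\max\{k_0,N,4\}$. The canonical parameter of the set $I$ is interdefinable over $J$ with a tuple $(e_1,\dots,e_t)$ from these sorts.

By Fact~\ref{fact:wei}, each $e_i$ is interalgebraic over $J$ with a real tuple. The coordinates of the conjugates of this tuple over $Je_i$ form an $\aut(M/J,\{I\})$-invariant subset of $\acl(JI)$. Its dimension over $J$ is at most $k_0$, so it is $0$ by (1). Hence every $e_i$ is algebraic over $J$, and then so is $I$. This is absurd.

(3) Here $e\in\dcl(JI)$, and we may assume $I^\Gamma\neq I$. Every group is $2$-connected. Apply Theorem~\ref{thm:gap} with $q=2$ to $I-I^\Gamma$ over $JI^\Gamma$. This gives $e\in\acl(JI^\Gamma)$, and Lemma~\ref{lem:stat}(1) gives $e\in\dcl(JI^\Gamma)$.
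\end{proof}

\section{A flat theory that eliminates imaginaries}\label{sec:example}

From now on the vocabulary is one symmetric ternary relation, so edges are three-element sets. For each finite permutation group we build infinitely many good pairs whose automorphisms induce exactly that group on the base and fix some new points. Each such pair will be allowed only one copy over its base.

\subsection{The special pairs}

We use auxiliary graphs, whose edges we call \emph{links}.

\begin{construction}\label{con:omega}
Let $2\leq k<j$, let $\Gamma\leq\Sym(k)$, and put $m=|\Gamma|$. Take disjoint sets $U=\{u_1,\dots,u_k\}$ and $F=\{f_1,\dots,f_{2m}\}$. Consider the six words
\[
w_i=u_1^{\,i}\;f_1f_2\cdots f_{2m}\prod_{1\leq a,b\leq k}(u_au_b)^j\qquad(1\leq i\leq6),
\]
where powers denote repetition and the product is concatenation in a fixed order. Let $\Theta$ be the subdivision of the complete graph on four vertices whose $i$th path has length $|w_i|$. Label the links of this path, from one end, by the letters of $w_i$. For $\gamma\in\Gamma$, let $\Theta_\gamma$ be a copy of $\Theta$ with each label $u_a$ changed to $u_{\gamma(a)}$.

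Let $V$ be the vertex set of the disjoint union of the $\Theta_\gamma$, and put $A=F\cup V$. The structure $\Omega=\Omega(k,\Gamma,j)$ has universe $A\cup U$. It has one edge $\{v,v',x\}$ for each link $vv'$, where $x$ is the label of that link.
\end{construction}

Call a point of a structure \emph{marked} if it lies on at least four edges, two of which have a second point in common.

\begin{lemma}\label{lem:omega}
The structure $\Omega$ has the following properties.
\begin{enumerate}
\item Each point of $V$ lies on at most $3$ edges, each point of $F$ on $6m$ edges, and each point of $U$ on at least $j$ edges. Also $|A|>j$.
\item Every cycle of links has at least $6m$ vertices and carries every label in $F$.
\item For distinct $u,u'\in U$, at least $j$ points of $A$ lie on exactly two edges, one containing $u$ and the other $u'$.
\item Every point of $U$ is marked, and no point of $A$ is marked.
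\item $(A/U)$ is a good pair.
\item The automorphisms of $\Omega$ that preserve $U$ fix $F$ pointwise. They induce on $U$ exactly the maps $u_a\mapsto u_{\gamma(a)}$ with $\gamma\in\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (3) can be read off the words. Part (2) holds because a cycle contains at least three of the six paths of some $\Theta_\gamma$.

(4) The factor $(u_au_a)^j$ marks $u_a$. Points of $V$ lie on too few edges to be marked. A label $f\in F$ occurs once in each word, and not at either end. So the links labelled $f$ are pairwise disjoint.

(5) Each $\Theta_\gamma$ has two more links than vertices. So $\Omega$ has $|V|+2m=|A|$ edges, and $\delta(A/U)=0$. Every point of $U$ lies on an edge. Let $F_0\cup V_0$ be a nonempty proper subset of $A$, with $F_0\subseteq F$ and $V_0\subseteq V$.

If $F_0\neq F$, then by (2) the links within $V_0$ with labels in $F_0\cup U$ form a forest. Hence $\delta(F_0\cup V_0/U)>0$.

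If $F_0=F$, put $L=V-V_0\neq\emptyset$. Twice the number of links meeting $L$ is the sum of the degrees in $L$ plus the number of links leaving $L$. All degrees are at least $2$. Either a link leaves $L$, or $L$ contains a whole $\Theta_\gamma$ and hence a vertex of degree $3$. So more than $|L|$ links meet $L$, and again $\delta(F_0\cup V_0/U)>0$.

(6) Each $\gamma\in\Gamma$ gives an automorphism that fixes $F$, sends $u_a$ to $u_{\gamma(a)}$, and sends $\Theta_{\gamma'}$ to $\Theta_{\gamma\gamma'}$.

Conversely, let $\theta$ be an automorphism preserving $U$. By (1) it preserves $V$ and $F$. So it is an automorphism of the graph on $V$, and it takes links labelled $x$ to links labelled $\theta(x)$. The six paths have different lengths, so the unlabelled graph $\Theta$ is rigid. Hence $\theta$ maps $\Theta_{\mathrm{id}}$ onto some $\Theta_\gamma$ by the canonical identification. Comparing labels gives $\theta(f)=f$ for $f\in F$ and $\theta(u_a)=u_{\gamma(a)}$.
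\end{proof}

\begin{definition}\label{def:special}
Fix $\kappa$ with $2\leq\kappa\leq\omega$. A good pair $(A/B)$ is \emph{special}, of \emph{index} $j$, if deleting the edges inside $B$ makes it isomorphic to the pair of some $\Omega(k,\Gamma,j)$ with $k<\kappa$. All other good pairs are \emph{ordinary}. Put
\[
\mu(A/B)=\begin{cases}1&\text{if $(A/B)$ is special,}\\ \max\{\delta(B),|A|,3\}&\text{if $(A/B)$ is ordinary.}\end{cases}
\]
\end{definition}

Since $k<j$, there are only finitely many types of special pair of each index. If $\kappa$ is finite, then $\mu$ is $\kappa$-adequate, because a special base has fewer than $\kappa$ points.

\subsection{Amalgamation and strong minimality}

Hrushovski's lower bound on $\mu$ deals with bases that meet both sides of a free amalgam. For special pairs that situation never arises.

\begin{lemma}\label{lem:nosplit}
Let $E=E_1\oplus_DE_2\in\hK_0$ with $D\leq E$. The base of a special pair in $E$ does not meet both $E_1-D$ and $E_2-D$.
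\end{lemma}

\begin{proof}
Let $(A/B)$ be special of index $j$, with $|B|=k<j$. Suppose $B$ contains $u\in E_1-D$ and $u'\in E_2-D$. The set $Y=D\cap(A\cup B)$ is strong in $A\cup B$, so
\[
\delta(Y)\leq\delta(A\cup B)=\delta(B)\leq k.
\]
The $j$ points given by Lemma~\ref{lem:omega}(3) are joined to both $u$ and $u'$, so they belong to $Y$. None of them is on an edge that lies in $Y$. Hence $\delta(Y)\geq j$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:ap}
Suppose $D\leq E_1\in\hK_\mu$ and $D\cup C\in\bK_\mu$, with $C$ primitive over $D$. Then either $E_1\oplus_D(D\cup C)\in\hK_\mu$, or $D\cup C$ embeds strongly in $E_1$ over $D$.
\end{lemma}

\begin{proof}
Suppose some pair is violated in the free amalgam. Case (b) of Lemma~\ref{lem:obstruction} is impossible for an ordinary pair by the choice of $\mu$, and for a special pair by Lemma~\ref{lem:nosplit}. So $E_1$ contains $\mu(C/B_C)$ disjoint copies of $C$ over its base $B_C$. They are not all in $D$, since $D\cup C\in\bK_\mu$. A copy not contained in $D$ is primitive over $D$ with base $B_C$, and this gives the embedding.
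\end{proof}

Decomposing strong extensions into steps, we conclude that $(\bK_\mu,\leq)$ has the amalgamation property. So a countable rich structure exists. The next proof follows the usual pattern \cite{Hr,Zi}. The additional point is to bound the special pairs that can obstruct a given extension.

\begin{theorem}\label{thm:admissible}
The function $\mu$ of Definition~\ref{def:special} is admissible.
\end{theorem}

\begin{proof}
Let $T$ say of a structure that it is infinite, belongs to $\hK_\mu$, and has no primitive extension in $\hK_\mu$.

\emph{$T$ is first order.} The class $\hK_\mu$ is universal. Fix a good pair $(C/B_0)$, and let $B_0\subseteq E_1\in\hK_\mu$. Suppose $(A/B)$ is violated in $E_1\oplus_{B_0}(B_0\cup C)$. There are three possibilities.
\begin{itemize}
\item If $B\subseteq E_1$, then some copy of $A$ is $C$, and $B=B_0$.
\item If $B$ meets $C$ and the pair is ordinary, then some copy of $A$ lies in $C$, by Lemma~\ref{lem:count}. So $B\subseteq B_0\cup C$ and $|A|\leq|C|$.
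\item If $B$ meets $C$ and the pair is special of index $j$, then a point of $C$ lies on at least $j$ edges. Only $|C|$ edges meet $C$, so $j\leq|C|$.
\end{itemize}
Thus $(A/B)$ belongs to a finite list of types that depends only on $(C/B_0)$. Each violation is witnessed by boundedly many points. So the existence of a violation is expressed in $E_1$ by an existential formula about $B_0$.

\emph{Rich structures satisfy $T$.} Let $M_0$ be rich; clearly it is infinite. Suppose $M_0\cup C\in\hK_\mu$, where $C$ is primitive over $M_0$ with base $B_0$. The union $D$ of $\icl(B_0)$ and all copies of $C$ over $B_0$ in $M_0$ is finite and strong. Embedding $D\cup C$ over $D$ gives a further copy, a contradiction.

\emph{Every $\omega$-saturated model $M_0$ of $T$ is rich.} Let $D\leq M_0$ be finite. By Lemma~\ref{lem:ap} and the axioms, every primitive extension of $D$ in $\bK_\mu$ embeds strongly in $M_0$ over $D$. Any point $a$ with $d(a/D)=0$ is reached from $D$ by primitive steps. Each step has finitely many copies by Lemma~\ref{lem:position}, so $a\in\acl(D)$. By saturation there is therefore an $a$ with $d(a/D)=1$. Then $D\cup\{a\}$ is strong and has no new edge. So both kinds of step can be realized.

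It follows that the isomorphisms between finite strong subsets of $\omega$-saturated models form a back-and-forth system. Hence $T$ is complete. Over a finite strong $D$, all points with $d(a/D)=1$ have the same type, and all other points are algebraic. So $T$ is strongly minimal.
\end{proof}

\subsection{Coding finite sets}

We now work in the monster model $M$ of this $T_\mu$. We must show that enough special pairs are realized over every tuple, independent or not.

\begin{lemma}\label{lem:exist}
Let $D\in\bK_\mu$, and let $U=\{u_1,\dots,u_k\}\subseteq D$ with $2\leq k<\kappa$. Let $\Gamma\leq\Sym(k)$ and $j>|D|$. Let $E=D\cup A$ be obtained by attaching $\Omega(k,\Gamma,j)$ to $D$ along $U$, with no other new edges. Then $E\in\bK_\mu$.
\end{lemma}

\begin{proof}
We have $D\leq E$, so $E\in\hK_0$. Suppose $(A'/B')$ is violated. If $B'\subseteq D$, then one of the copies is $A$. So the pair is special, and a second copy lies in $D$. This is impossible, as $|A|>|D|$.

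Hence $B'$ meets $A$. The edges of $E$ through a point of $A$ are those of $\Omega$, so no point of $A$ is marked in $E$. By Lemma~\ref{lem:omega}(4), the pair $(A'/B')$ is ordinary. So
\[
\nu:=\chi_E(A'/B')>\max\{\delta(B'),|A'|,3\}.
\]
Each point of $B'$ lies on at least $\nu$ edges. Therefore $B'$ misses $V$ and meets $F$, and $\nu\leq6m$.

By Lemma~\ref{lem:count}, some copy $C$ of $A'$ lies in $A$. The $|C|$ edges of $B'\cup C$ that meet $C$ are edges of $\Omega$. Each of them has two points in $V$, and these lie in $C$. So $C\cap V$ is nonempty and spans at least $|C\cap V|$ links. It therefore contains a cycle. By Lemma~\ref{lem:omega}(2), $|A'|\geq6m\geq\nu$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:code}
Every finite set $S$ of tuples from $M$ with fewer than $\kappa$ distinct coordinates in all is coded.
\end{theorem}

\begin{proof}
Let $U=\{u_1,\dots,u_k\}$ be the set of coordinates. The case $k\leq1$ is trivial, so let $k\geq2$. Let $\Gamma$ be the group of those $\gamma\in\Sym(k)$ for which $u_a\mapsto u_{\gamma(a)}$ preserves $S$. An automorphism of $M$ preserves $S$ exactly when it acts on $U$ as an element of $\Gamma$.

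Put $D=\icl(U)$. For $j>|D|$, write $\Omega_j=A_j\cup U$ for $\Omega(k,\Gamma,j)$. A \emph{realization} of $\Omega_j$ is an injection $\varphi:\Omega_j\to M$ that fixes $U$ pointwise and is an embedding when edges inside $U$ are ignored. One exists by Lemma~\ref{lem:exist} and richness.

For any realization $\varphi$, the set $\varphi A_j$ is too large to lie in $D$, so it is primitive over $D$. Two different sets of this form would be disjoint copies of a special pair, contrary to $\mu=1$. So any two realizations differ by an automorphism of $\Omega_j$ that fixes $U$. By Lemma~\ref{lem:omega}(6), the point $c_j=\varphi(f_1)$ does not depend on $\varphi$.

Suppose $\sigma\in\aut(M)$ preserves $S$. Choose an automorphism $\theta$ of $\Omega_j$ that agrees with $\sigma$ on $U$. Then $\sigma\varphi\theta^{-1}$ is a realization, and $\theta$ fixes $f_1$. So $\sigma(c_j)=c_j$.

Conversely, suppose $\sigma$ fixes every $c_j$. Put $D'=\icl(U\cup\sigma U)$, take $j>|D'|$, and let $\varphi$ be a realization of $\Omega_j$. By Lemma~\ref{lem:position}, the sets $\varphi A_j$ and $\sigma\varphi A_j$ are primitive over $D'$, with bases $U$ and $\sigma U$. Both contain $c_j$, so they coincide, and $\sigma U=U$. Thus $\varphi^{-1}\sigma\varphi$ is an automorphism of $\Omega_j$ preserving $U$. By Lemma~\ref{lem:omega}(6), $\sigma$ acts on $U$ as an element of $\Gamma$, and so preserves $S$.

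The canonical parameter of $S$ is therefore interdefinable with the sequence $(c_j)_{j>|D|}$. It is definable over finitely many of the $c_j$, and these code $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(1) Take $\kappa=\omega$. The theory $T_\mu$ is strongly minimal by Theorem~\ref{thm:admissible}, and it codes all finite sets of tuples by Theorem~\ref{thm:code}.

The structure on four points with all four edges has predimension $0$. It belongs to $\bK_\mu$, since it contains no special pair and at most two disjoint copies of any good pair. So it embeds in $M$ as a strong subset of $\acl(\emptyset)$. By Lemma~\ref{lem:exist}, this subset has arbitrarily large primitive extensions in $M$. Hence $\acl(\emptyset)$ is infinite, and $T_\mu$ eliminates imaginaries by Fact~\ref{fact:wei}.

Flatness follows by Hrushovski's argument, which we recall. Let $X_1,\dots,X_s$ be algebraically closed sets of finite dimension. For nonempty $\Lambda\subseteq\{1,\dots,s\}$ put $X_\Lambda=\bigcap_{i\in\Lambda}X_i$. Choose a finite strong $D$ containing a basis of every $X_\Lambda$. Then $d(X_\Lambda)=\delta(D\cap X_\Lambda)$. Inclusion--exclusion, applied to points and to edges, gives
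\[
\sum_{\Lambda\neq\emptyset}(-1)^{|\Lambda|+1}d(X_\Lambda)\geq\delta\Big(D\cap\bigcup_iX_i\Big)\geq d\Big(\bigcup_iX_i\Big).
\]
So the geometry is flat. A saturated strongly minimal set with flat geometry interprets no infinite group \cite[\S4]{Hr}. Finally, a strongly embedded single edge consists of three dependent, pairwise independent points. So the geometry is not disintegrated.

(2) Take $\kappa=N$, so that $\mu$ is $N$-adequate. An independent set $I$ with $2\leq|I|<N$ is coded, by Theorem~\ref{thm:code}. Its code lies in $\sdcl(I)$. It does not lie in $\acl(\emptyset)$, since $I$ is algebraic over it. So $\sdcl^*(I)\neq\emptyset$ by Lemma~\ref{lem:stat}(2).

Now let $N=4$. The case $|I|=2$ gives a function $x*y$ on independent pairs that commutes with automorphisms and satisfies
\[
x*y=y*x\in\acl(x,y)-\acl(\emptyset).
\]
Let $I=\{a_1,a_2,a_3,a_4\}$ be independent. The points $a_1*a_2$ and $a_3*a_4$ are independent, and likewise for the other two pairings. So we can form
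\[
S=\{(a_1*a_2)*(a_3*a_4),\ (a_1*a_3)*(a_2*a_4),\ (a_1*a_4)*(a_2*a_3)\}.
\]
Every automorphism preserving $I$ preserves $S$, and $S$ is disjoint from $\acl(\emptyset)$. As $|S|\leq3$, the set $S$ is coded. Its code lies in $\sdcl(I)$ but not in $\acl(\emptyset)$. Hence $\sdcl^*(I)\neq\emptyset$.
\end{proof}

\section{Further work}\label{sec:further}

For $n=4$ and $N\leq3$, Theorem~\ref{thm:gap} excludes invariant sets of dimension $1$ and $2$. It says nothing about dimension $3$, because Lemma~\ref{lem:groups}(1) fails for $q=4$.

\begin{question}
Let $\mu$ be $2$-adequate and let $I$ be an independent set of four points. Can $\acl(I)$ have a subset of dimension $3$ that is invariant under the setwise stabilizer of $I$?
\end{question}

Lemma~\ref{lem:count} uses the fact that disjoint copies contribute different edges. In a linear space several copies may share a line, so our proofs do not apply there as they stand.

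\begin{question}
Does Theorem~\ref{thm:gap} hold for the Steiner systems of \cite{BP} with lines of length at least $4$? Is there a strongly minimal Steiner system with flat geometry that eliminates imaginaries?
\end{question}

\end{document}
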